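\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}

\title[The area of far-outlying CMC spheres]{A short proof of the area expansion for far-outlying CMC spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the expansion, due to O.~Chodosh and M.~Eichmair, of the reduced area functional for far-outlying spheres in Riemannian $3$-manifolds asymptotic to Schwarzschild. A change of coordinates reduces it to a second variation at the Euclidean unit sphere. The proof yields a more precise formula, which needs two fewer derivatives of the metric and also covers the regime studied by S.~Brendle and M.~Eichmair.
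\end{abstract}

\maketitle

\section{Introduction}

O.~Chodosh and M.~Eichmair \cite{CE:far} have shown that the existence of large constant mean curvature spheres very far from the center of an asymptotically Schwarzschild $3$-manifold is decided by a competition between the mass and the scalar curvature. Their result is an expansion of the reduced area functional in the Lyapunov--Schmidt reduction of S.~Brendle and M.~Eichmair \cite{BE}. It is one of the ingredients in the characterization \cite{CE:global} of the leaves of the foliation of G.~Huisken and S.-T.~Yau \cite{HY} as the only large embedded stable constant mean curvature surfaces when the scalar curvature vanishes. The purpose of this paper is to prove the expansion with little computation. \\

We first fix notation. \\

A complete Riemannian $3$-manifold $(M,g)$ is \emph{$C^k$-asymptotic to Schwarzschild} with mass $m=2$ if the complement of a compact set has a chart onto $\{x\in\R^3 : |x|>1/2\}$ in which
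\[
g=\phi^4\,\bar g+\sigma, \qquad \phi(x)=1+|x|^{-1}, \qquad \partial_I\sigma_{ij}=O(|x|^{-2-|I|}) \quad\text{for } |I|\le k.
\]
Here $\bar g$ is the Euclidean metric. Every positive mass can be scaled to $2$. We denote the scalar curvature of $g$ by $R$. Integrals, traces, and differential operators are Euclidean unless a metric is indicated.

Let $|\xi|>1$ and let $\lambda$ be large. As in \cite{BE,CE:far}, $\Sigma_{(\xi,\lambda)}$ is the Euclidean normal graph over the coordinate sphere $S_\lambda(\lambda\,\xi)$ that is determined by the following properties.
\begin{itemize}
\item The height function is orthogonal to the first spherical harmonics. After scaling by $\lambda^{-1}$, it is small in $C^2$.
\item The enclosed volume with respect to $g$ is $4\pi\lambda^3/3$.
\item The mean curvature with respect to $g$, as a function on $S_\lambda(\lambda\,\xi)$, is the sum of a constant and a first spherical harmonic.
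\end{itemize}
The construction is recalled in Lemma \ref{lem:LS}. We say that an expansion with error $O(\omega)$ \emph{can be differentiated $\ell$ times} with respect to $\xi$ if, for every $j\le\ell$, the derivatives of order $j$ of the error are bounded by $C\,\omega\,|\xi|^{-j}$.

\begin{theorem}[O.~Chodosh and M.~Eichmair {\cite[Theorem 1.5]{CE:far}}]\label{thm:CE}
Let $\ell\ge0$ be an integer and suppose that $(M,g)$ is $C^{5+\ell}$-asymptotic to Schwarzschild with mass $m=2$. For all large $\lambda>0$ and $\xi\in\R^3$,
\[
\area_g(\Sigma_{(\xi,\lambda)})=4\pi\lambda^2-\frac{2\pi}{15}\lambda^4R(\lambda\,\xi)-\frac{\pi}{105}\lambda^6(\Delta R)(\lambda\,\xi)-\frac{8\pi}{35}|\xi|^{-6}+O(\lambda^{-1}|\xi|^{-6})+O(|\xi|^{-7}).
\]
The expansion can be differentiated $\ell$ times with respect to $\xi$. The Laplacian may be that of $\bar g$ or that of $g$.
\end{theorem}

In \cite[Section 4]{CE:far}, the volume, area, and mean curvature of coordinate spheres, the height function, and the scalar curvature are each expanded in the given chart, using up to four derivatives of $\sigma$. Many terms appear that cancel or combine into $R$ only at the end. We obtain Theorem \ref{thm:CE} instead from the following result, by Taylor expanding $R$.

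\begin{theorem}\label{thm:uniform}
Let $\ell\ge0$ be an integer, let $\epsilon\in(0,1)$, and suppose that $(M,g)$ is $C^{3+\ell}$-asymptotic to Schwarzschild with mass $m=2$. For all large $\lambda$, uniformly in $|\xi|>1+\epsilon$,
\begin{equation}\label{eq:uniform}
\begin{aligned}
\area_g(\Sigma_{(\xi,\lambda)})&=4\pi\lambda^2-\frac1{4\lambda}\int_{B_\lambda(\lambda\,\xi)}\big(\lambda^2-|x-\lambda\,\xi|^2\big)\,R\\
&\qquad-16\pi\sum_{n=2}^\infty\frac{n(n-1)}{(n+2)(2n+1)(2n+3)}\,|\xi|^{-2n-2}+O(\lambda^{-1}|\xi|^{-6}).
\end{aligned}
\end{equation}
The expansion can be differentiated $\ell$ times with respect to $\xi$.
\end{theorem}

The proof rests on a choice of small parameter and of coordinates. Let $\eta=\lambda^{-1}|\xi|^{-2}$. After scaling to unit size, the error in \eqref{eq:uniform} is $O(\eta^3)$. We show that a dilation and a quadratic change of coordinates bring the scaled metric into the form
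\[
(1+p)^4\,\bar g+O(\eta^2),
\]
where $p=O(\eta)$ is an explicit harmonic function. Thus $p$ is needed only to second order, which gives the series. The rest of the metric is needed only to first order, which gives the integral of $R$. The change of coordinates destroys the condition that the height function be orthogonal to the first spherical harmonics. This does no harm, because these harmonics drop out of the second order calculation.

Several ingredients come from earlier work. The reduction, the functional $\area-2\vol$, and the calculation with spherical harmonics are from \cite[Section 2]{BE}, where $\xi$ is bounded and the error is $o(1)$. The series in \eqref{eq:uniform} is the power series of the Schwarzschild contribution found there. Identity \eqref{eq:weight} below is an integrated form of the formula for the radial derivative in \cite[Section 2.1]{CE:far}; see also \cite[Section 2]{EK:foliations}. Its weight is the potential of the Euclidean ball in the work of P.~Miao and L.-F.~Tam \cite{MT}. M.~Eichmair and T.~Koerber \cite{EK:Willmore} keep the scalar curvature in integral form in their study of far-outlying Willmore spheres. Finally, removing the first derivatives of the metric by a choice of coordinates is standard in the study of small constant mean curvature spheres; see \cite{Ye,PX,Nardulli}. What we add is the normal form above, and the observation that it can be applied directly to the surfaces $\Sigma_{(\xi,\lambda)}$ defined in the original chart. \\

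Since \eqref{eq:uniform} is uniform in $\xi$, one argument now gives non-existence in both the outlying and the far-outlying regime.

\begin{corollary}\label{cor:nonexistence}
Let $\epsilon\in(0,1)$ and suppose that $(M,g)$ is $C^4$-asymptotic to Schwarzschild with mass $m=2$. For all large $\lambda$, the mean curvature of $\Sigma_{(\xi,\lambda)}$ is not constant in either of the following cases.
\begin{enumerate}[(i)]
\item $|\xi|>1+\epsilon$, and $x^i\partial_i(|x|^2R)\le0$ outside of a compact set.
\item $1+\epsilon<|\xi|<1/\epsilon$, and $R=o(|x|^{-4})$ or $x^i\partial_i(|x|^2R)\le o(|x|^{-2})$ as $|x|\to\infty$.
\end{enumerate}
\end{corollary}

Large stable constant mean curvature surfaces in these regimes are of the form $\Sigma_{(\xi,\lambda)}$, by the compactness argument in \cite[p.~676]{BE}; see also \cite[Section 1]{CE:far}. We do not revisit that argument. Combined with it, case (ii) gives \cite[Theorem 1.4]{CE:far}. Case (i) gives \cite[Corollary 1.6]{CE:far} and its improvement \cite[Theorem 50]{EK:Willmore}, which assume $C^6$ and $C^5$ asymptotics respectively. The latter is proven in \cite{EK:Willmore} by a variation of the argument in \cite{CE:far}.

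\section{Proof of Theorem \ref{thm:uniform}}

Let $B$ be the unit ball in $\R^3$, with boundary $S$ and position vector $y$. We denote by $\Lambda_n$ the spherical harmonics of degree $n$ on $S$, and by $\Lambda_{>1}$ the orthogonal complement of $\Lambda_0\oplus\Lambda_1$. The operator
\[
L=\Delta_S+2
\]
acts on $\Lambda_n$ as multiplication by $-(n-1)(n+2)$. We abbreviate
\[
a=\lambda\,\xi,\qquad \eta=\lambda^{-1}|\xi|^{-2}=\lambda\,|a|^{-2},\qquad r=\lambda\,\phi(a)^{-2}.
\]
Note that $|a|^{-2}\le\eta$, that $\lambda^2\eta^3=\lambda^{-1}|\xi|^{-6}$, and that $r=\lambda+O(\lambda\,|a|^{-1})$.

\subsection{Error terms}

For quantities that depend on $(\xi,\lambda)$, the notation $f=O(\omega)$ will always mean that
\[
|\xi|^j\,|D_\xi^jf|\le C\,\omega\qquad\text{for } j\le\ell,
\]
where $C$ depends only on $g$, $\ell$, and $\epsilon$. For functions, the norm is the supremum norm unless another is named. Let $U$ be the ball $\{|y|<1+\epsilon/2\}$. For a function or tensor $f$ on $U$, we write $f=O_d(\omega)$ if
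\[
|\xi|^j\,|D_\xi^j\partial_If|\le C\,\omega\qquad\text{for } j\le\ell \text{ and } j+|I|\le d+\ell.
\]
These estimates may be multiplied. The chain rule gives two further rules.
\begin{itemize}
\item If $f=O_d(\omega)$ and $Y=O(1)$ is a map into $U$, then $(\partial_If)\circ Y=O(\omega)$ for $|I|\le d$.
\item If $f$ is a function in the chart at infinity with $\partial_If=O(|x|^{-q-|I|})$ for $|I|\le d+\ell$, then $f(a+r\,y)=O_d(|a|^{-q})$. The same holds with $r$ replaced by a fixed convex combination of $r$ and $\lambda$.
\end{itemize}
For the second rule, note that $|a+r\,y|$ is comparable to $|a|$ on $U$ and that $a+r\,y=O_d(|a|)$. We always use Taylor's formula with the integral remainder, to which these rules apply. In this way, the derivatives with respect to $\xi$ are carried through the whole proof.

\subsection{Rescaling the metric}

We pull back $\lambda^{-2}g$ by $y\mapsto a+r\,y$. This gives the metric
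\[
\tilde g_{ij}(y)=\phi(a)^{-4}\,g_{ij}(a+r\,y)
\]
on $U$. Let
\[
p(y)=|a+\lambda\,y|^{-1}-|a|^{-1}.
\]
This function is harmonic on $U$, vanishes at the origin, and satisfies $p=O_d(\eta)$ for every $d$.

\begin{lemma}\label{lem:rescale}
We have $\tilde g=\bar g+O_3(\eta)$ and $\partial_i\partial_j\tilde g=4\,(\partial_i\partial_jp)\,\bar g+O_1(\eta^2)$.
\end{lemma}

\begin{proof}
The first estimate follows from
\[
\tilde g(0)-\bar g=\phi(a)^{-4}\sigma(a)=O(\eta)\qquad\text{and}\qquad \partial_i\tilde g=\phi(a)^{-4}\,r\,(\partial_ig)(a+r\,y)=O_2(\eta).
\]
Next, $\partial_i\partial_jg=4\,(\partial_i\partial_j|x|^{-1})\,\bar g+O(|x|^{-4})$, with the corresponding decay for $1+\ell$ further derivatives. Since $\lambda^2|a|^{-4}=\eta^2$,
\[
\partial_i\partial_j\tilde g=4\,\phi(a)^{-4}\,r^2\,(\partial_i\partial_j|x|^{-1})(a+r\,y)\,\bar g+O_1(\eta^2).
\]
Replacing $\phi(a)$ by $1$ and $r$ by $\lambda$ changes the first term by $O_1(\lambda^2|a|^{-4})$ and turns it into $4\,(\partial_i\partial_jp)\,\bar g$.
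\end{proof}

\subsection{Estimates for the height function}

The following lemma is the usual application of the implicit function theorem, cf.\ \cite[Section 2]{BE}. We include the proof to account for the derivatives. Fix $\alpha\in(0,1)$.

\begin{lemma}\label{lem:LS}
For large $\lambda$, there is a unique function $u\perp\Lambda_1$ in a fixed small $C^2$-neighborhood of $0$ whose graph $\{(1+u(y))\,y:y\in S\}$ has, with respect to $\tilde g$, enclosed volume $4\pi/3$ and mean curvature in $\Lambda_0\oplus\Lambda_1$. Moreover, $u=O(\eta)$ in $C^{2,\alpha}(S)$.
\end{lemma}

\begin{proof}
Consider the map
\[
T(\xi,u)=\big(\proj_{\Lambda_{>1}}H_{\tilde g},\ \vol_{\tilde g}-4\pi/3\big)
\]
that takes small $u\in C^{2,\alpha}(S)\cap\Lambda_1^\perp$ to $(C^{0,\alpha}(S)\cap\Lambda_{>1})\times\R$. Let $T_0(u)$ be the same map for $\bar g$. It is smooth, $T_0(0)=0$, and its linearization $u\mapsto(-\proj_{\Lambda_{>1}}Lu,\int_Su)$ at $0$ is an isomorphism.

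The mean curvature is a smooth function of $y$, of the $2$-jet of $u$, and of the $1$-jet of $\tilde g$ at $(1+u(y))\,y$. Each derivative with respect to $\xi$ or $u$ costs one more derivative of $\tilde g$, and so does the H\"older norm. Hence $T$ is of class $C^{1+\ell}$ and, by Lemma \ref{lem:rescale},
\[
|\xi|^j\,\|D_\xi^jD_u^i(T-T_0)\|\le C\,\eta\qquad\text{for } j\le\ell\text{ and } i+j\le1+\ell.
\]
Thus $u\mapsto u-DT_0(0)^{-1}T(\xi,u)$ is a contraction of a fixed small ball. Its fixed point satisfies $\|u\|\le C\eta$ and is of class $C^{\ell}$ in $\xi$.

Differentiate $T(\xi,u(\xi))=0$ a total of $j\le \ell$ times. Apart from $D_uT\,(D^j_\xi u)$, each term contains a $\xi$-derivative of $T-T_0$ or a factor $D_\xi^iu$ with $1\le i<j$. By induction, $|\xi|^j\|D^j_\xi u\|\le C\eta$. Finally, a solution that is small in $C^2$ is small in $C^{2,\alpha}$ by the Schauder estimates. This gives uniqueness.
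\end{proof}

The map $y\mapsto a+r\,y$ takes this graph to the graph over $S_\lambda(a)$ with height function $r\,(1+u)-\lambda=O(|\xi|^{-1})$. By uniqueness, that surface is $\Sigma_{(\xi,\lambda)}$.

\subsection{Changing coordinates}

\begin{lemma}\label{lem:normal}
There is a polynomial vector field $X$ of degree at most two, with coefficients $O(\eta)$, such that $\psi=\id-X$ satisfies
\[
\psi^*\tilde g=(1+p)^4\,\bar g+\gamma\qquad\text{where}\qquad\gamma=O_2(\eta^2)
\]
on the smaller ball $\{|y|<1+\epsilon/4\}$.
\end{lemma}

\begin{proof}
Let $\tau=\tilde g-(1+p)^4\,\bar g$. By Lemma \ref{lem:rescale}, $\tau=O_3(\eta)$ and $\partial_i\partial_j\tau=O_1(\eta^2)$. We set
\[
X_i=\frac12\,\tau_{ij}(0)\,y^j+\frac14\,\big(\partial_k\tau_{ij}+\partial_j\tau_{ik}-\partial_i\tau_{jk}\big)(0)\,y^jy^k.
\]
Then
\[
\partial_iX_j+\partial_jX_i=\tau_{ij}(0)+\partial_k\tau_{ij}(0)\,y^k=\tau_{ij}+O_2(\eta^2).
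\]
Since $\tilde g=\bar g+O_3(\eta)$, we have $\tilde g_{ij}\circ\psi=\tilde g_{ij}+O_2(\eta^2)$. It follows that
\[
(\psi^*\tilde g)_{ij}=\tilde g_{ij}-\partial_iX_j-\partial_jX_i+O_2(\eta^2)=\tilde g_{ij}-\tau_{ij}+O_2(\eta^2).\qedhere
\]
\end{proof}

Let $\hat g=\psi^*\tilde g$. For large $\lambda$, the map $\psi$ is a diffeomorphism onto its image, and $\psi^{-1}=\id+O_d(\eta)$ for every $d$. In the new coordinates, $\Sigma_{(\xi,\lambda)}$ is the surface $\Sigma$ parametrized by
\[
y\mapsto\psi^{-1}\big((1+u(y))\,y\big)=y+Z(y),\qquad\text{where } Z=O(\eta)\text{ in }C^2(S).
\]
We view functions on $\Sigma$ as functions on $S$ by this parametrization. If $\Omega$ is the region bounded by $\Sigma$, then
\begin{equation}\label{eq:Sigma}
\area_g(\Sigma_{(\xi,\lambda)})=\lambda^2\area_{\hat g}(\Sigma),\qquad\vol_{\hat g}(\Omega)=\frac{4\pi}3,\qquad H_{\hat g}\in\Lambda_0\oplus\Lambda_1.
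\end{equation}
Nothing else about $\Sigma$ will be used. Let $v=\bangle{Z,y}$ be the normal part of $Z$.

\subsection{Estimating \texorpdfstring{$v$}{v}}

The mean curvature with respect to $(1+p)^4\bar g$ is $(1+p)^{-2}H+4\,(1+p)^{-3}\partial_\nu p$, where $H$ and $\nu$ are the Euclidean mean curvature and outward normal. The tensor $\gamma$ changes it by $O(\eta^2)$. By the formulas in Appendix \ref{app:variation}, and because $\int_Bp=0$ by the mean value property,
\begin{equation}\label{eq:first-order}
H_{\hat g}=2-Lv+4\,(\partial_\nu p-p)+O(\eta^2),\qquad\vol_{\hat g}(\Omega)=\frac{4\pi}3+\int_Sv+O(\eta^2).
\end{equation}
Write $p|_S=\sum_{n\ge1}p_n$ with $p_n\in\Lambda_n$. Since $p$ is harmonic, $\partial_\nu p=\sum_{n\geq 1} n\,p_n$ on $S$. Thus
\begin{equation}\label{eq:w}
w=-4\sum_{n\ge2}\frac{p_n}{n+2}\qquad\text{satisfies}\qquad Lw=4\,(\partial_\nu p-p).
\end{equation}
Comparing \eqref{eq:first-order} with \eqref{eq:Sigma}, we see that $\proj_{\Lambda_{>1}}L(v-w)=O(\eta^2)$ in $L^2(S)$ and that $\int_S(v-w)=O(\eta^2)$. Hence $v-w$ is the sum of an element of $\Lambda_1$ and a function that is $O(\eta^2)$ in $W^{2,2}(S)$. As $\Lambda_1=\ker L$,
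\begin{equation}\label{eq:square}
\int_S(v-w)\,L(v-w)=O(\eta^4).
\end{equation}

\subsection{Estimating \texorpdfstring{$\sF(\Sigma)$}{F}}

Let
\[
\sF(\Sigma)=\area_{\hat g}(\Sigma)-2\vol_{\hat g}(\Omega)=\area_{\hat g}(\Sigma)-\frac{8\pi}3.
\]
Up to errors $O(\eta^3)$, the area and volume elements of $\hat g$ are the Euclidean ones multiplied by
\[
1+4p+6p^2+\frac12\tr_\Sigma\gamma\qquad\text{and}\qquad1+6p+15p^2+\frac12\tr\gamma,
\]
respectively. We expand the resulting integrals about the unit sphere as in Appendix \ref{app:variation}. Using that $\int_Sp=\int_Bp=0$, we find
\begin{align*}
\area(\Sigma)-2\vol(\Omega)&=\frac{4\pi}3-\frac12\int_Sv\,Lv+O(\eta^3),\\
4\int_\Sigma p-12\int_\Omega p&=4\int_S(\partial_\nu p-p)\,v+O(\eta^3)=\int_Sv\,Lw+O(\eta^3).
\end{align*}
The integrands that involve $p^2$ or $\gamma$ are $O(\eta^2)$ along with their first derivatives. In these terms we may replace $\Sigma$ by $S$ and $\Omega$ by $B$, at a cost of $O(\eta^3)$. Completing the square and using \eqref{eq:square}, we arrive at
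\begin{equation}\label{eq:F}
\sF(\Sigma)=\frac{4\pi}3+\Big(\frac12\int_Sw\,Lw+6\int_Sp^2-30\int_Bp^2\Big)+\Big(\frac12\int_S\tr_S\gamma-\int_B\tr\gamma\Big)+O(\eta^3).
\end{equation}

By \eqref{eq:w} and Appendix \ref{app:harmonic}, the first bracket equals
\begin{equation}\label{eq:series}
\sum_{n\ge1}\Big(-\frac{8\,(n-1)}{n+2}+6-\frac{30}{2n+3}\Big)\int_Sp_n^2
=-\sum_{n\ge2}\frac{4\,n\,(n-1)}{(n+2)(2n+3)}\cdot\frac{4\pi}{2n+1}\,\lambda^{-2}|\xi|^{-2n-2}.
\end{equation}

\subsection{The contribution of scalar curvature}

To compute the second bracket, let $W=\gamma-(\tr\gamma)\,\bar g$. Note that $\tr W=-2\tr\gamma$ and that $W(y,y)=-\tr_S\gamma$ on $S$. Integrating by parts twice,
\begin{equation}\label{eq:weight}
\begin{aligned}
-\frac14\int_B(1-|y|^2)\Div\Div W&=-\frac12\int_B(\Div W)(y)\\
&=-\frac12\int_SW(y,y)+\frac12\int_B\tr W=\frac12\int_S\tr_S\gamma-\int_B\tr\gamma.
\end{aligned}
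\end{equation}
Now $\Div\Div W=\Div\Div\gamma-\Delta\tr\gamma$ is the linearization of scalar curvature at $\bar g$, applied to $\gamma$. The metric $(1+p)^4\bar g=\bar g+O_2(\eta)$ is scalar flat because $p$ is harmonic. Since $\gamma=O_2(\eta^2)$, it follows that
\[
R_{\hat g}=\Div\Div W+O(\eta^3).
\]
On the other hand, $R_{\hat g}(y)=\lambda^2R(a+r\,\psi(y))$ and $r\,\psi(y)-\lambda\,y=O(|\xi|^{-1})$. As Schwarzschild is scalar flat, $\partial_IR=O(|x|^{-4-|I|})$ for $|I|\le1+\ell$. Using that $\lambda^2|a|^{-5}|\xi|^{-1}=\eta^3$, we obtain
\[
R_{\hat g}(y)=\lambda^2R(a+\lambda\,y)+O(\eta^3).
\]
The second bracket in \eqref{eq:F} therefore equals
\begin{equation}\label{eq:R}
-\frac{\lambda^2}4\int_B(1-|y|^2)\,R(a+\lambda\,y)+O(\eta^3).
\end{equation}

\subsection{Reduced area functional}

By \eqref{eq:Sigma}, $\area_g(\Sigma_{(\xi,\lambda)})=\lambda^2\,(\sF(\Sigma)+8\pi/3)$. We insert \eqref{eq:series} and \eqref{eq:R} into \eqref{eq:F} and substitute $x=a+\lambda\,y$. Since $\lambda^2\eta^3=\lambda^{-1}|\xi|^{-6}$, the result is \eqref{eq:uniform}. This proves Theorem \ref{thm:uniform}. \qed

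\section{Proof of Theorem \ref{thm:CE}}

We apply Theorem \ref{thm:uniform} with $\epsilon=1/2$. The term with the series equals $-\frac{8\pi}{35}|\xi|^{-6}+O(|\xi|^{-8})$. We now have $\partial_IR=O(|x|^{-4-|I|})$ for $|I|\le3+\ell$, so that, on $B$,
\[
R(a+\lambda\,y)=R(a)+\lambda\,y^i\partial_iR(a)+\frac{\lambda^2}2\,y^iy^j\partial_i\partial_jR(a)+O(\lambda^3|a|^{-7}).
\]
The linear term is odd in $y$. Using that
\[
\int_B(1-|y|^2)=\frac{8\pi}{15}\qquad\text{and}\qquad\int_B(1-|y|^2)\,y^iy^j=\frac{8\pi}{105}\,\delta_{ij},
\]
we find
\[
\frac{\lambda^4}4\int_B(1-|y|^2)\,R(a+\lambda\,y)=\frac{2\pi}{15}\lambda^4R(a)+\frac{\pi}{105}\lambda^6(\Delta R)(a)+O(|\xi|^{-7}).
\]
Finally, $\lambda^6(\Delta_gR-\Delta R)(a)=O(\lambda^{-1}|\xi|^{-7})$. Each of these estimates can be differentiated $\ell$ times with respect to $\xi$. \qed

\section{Proof of Corollary \ref{cor:nonexistence}}

The surfaces $\Sigma_{(s\xi,\lambda)}$ all enclose the same volume. If $\Sigma_{(\xi,\lambda)}$ has constant mean curvature, then their area is stationary at $s=1$. All terms of the series in \eqref{eq:uniform} have the same sign, so Theorem \ref{thm:uniform} with $\ell=1$ gives
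\begin{equation}\label{eq:radial}
\frac{d}{ds}\Big|_{s=1}\area_g(\Sigma_{(s\xi,\lambda)})\ge\frac1{2\lambda}\int_{B_\lambda(a)}\bangle{a,a-x}R+\Big(\frac{48\pi}{35}-\frac C\lambda\Big)|\xi|^{-6}.
\end{equation}
We estimate the integral by a version of the argument in \cite[Section 2.2]{CE:far}. The functions
\[
\mu=|x|^{-2}\bangle{a,x}\big(\lambda^2-|x-a|^2\big)\qquad\text{and}\qquad\beta=|a|^2-|x|^{-2}\bangle{a,x}^2
\]
are non-negative on $B_\lambda(a)$, and $\mu$ vanishes on its boundary. Moreover, $2\bangle{a,a-x}=\mu+x^i\partial_i\mu+2\beta$. Integration by parts gives
\begin{equation}\label{eq:sign}
2\int_{B_\lambda(a)}\bangle{a,a-x}R=\int_{B_\lambda(a)}\Big(2\,\beta\,R-\mu\,|x|^{-2}\,x^i\partial_i(|x|^2R)\Big).
\end{equation}

In case (i), $|x|^2R$ decreases to zero along rays. Hence $R\ge0$ outside of a compact set, and \eqref{eq:sign} is non-negative. In case (ii), \eqref{eq:sign} is at least $-o(\lambda)$ as $\lambda\to\infty$. If $R=o(|x|^{-4})$, this is clear from the left-hand side. Otherwise, integrating along rays gives $R\ge-o(|x|^{-4})$, and we use the right-hand side, where $\mu$ and $\beta$ are at most $C\lambda^2$. In both cases, \eqref{eq:radial} is positive for all large $\lambda$. \qed

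\appendix

\section{Some standard identities}

\subsection{Variations of the unit sphere}\label{app:variation}

Let $Z:S\to\R^3$ be small in $C^2$ and let $v=\bangle{Z,y}$. For $t\in[0,1]$, let $\Sigma_t$ be the surface parametrized by $y+t\,Z$, and let $\Omega_t$ be the region it bounds. The first variation formulas are
\[
\frac d{dt}\int_{\Sigma_t}f=\int_{\Sigma_t}(\partial_\nu f+Hf)\bangle{Z,\nu}\qquad\text{and}\qquad\frac d{dt}\int_{\Omega_t}f=\int_{\Sigma_t}f\bangle{Z,\nu}.
\]
Since $H=2$ on $S$, the tangential part of $Z$ does not change $H$ to first order, and
\[
\frac d{dt}\Big|_{t=0}H=-Lv.
\]
The derivative of $\area(\Sigma_t)-2\vol(\Omega_t)$ is $\int_{\Sigma_t}(H-2)\bangle{Z,\nu}$. It vanishes at $t=0$, and
\[
\frac{d^2}{dt^2}\Big|_{t=0}\big(\area(\Sigma_t)-2\vol(\Omega_t)\big)=-\int_Sv\,Lv.
\]

Suppose now that $Z=O(\eta)$ in $C^2(S)$. The area element and the normal of $\Sigma_t$ are smooth functions of $y$ and $t\,\nabla Z$, and $H$ is a smooth function of these and $t\,\nabla^2Z$. After pulling back to $S$, each derivative with respect to $t$ thus produces a factor $Z$, $\nabla Z$, or $\nabla^2Z$. It follows that $d^2H/dt^2=O(\eta^2)$. Likewise, if $f=O_d(\omega)$ with $d\ge1$, then the $d$-th derivatives of $\int_{\Sigma_t}f$ and $\int_{\Omega_t}f$ are $O(\omega\,\eta^d)$. The same holds for $\int_{\Sigma_t}\tr_{\Sigma_t}f$ when $f$ is a two-tensor. These bounds control the Taylor remainders in \eqref{eq:first-order} and \eqref{eq:F}.

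\subsection{Harmonic functions on the ball}\label{app:harmonic}

The harmonic extension of $p_n\in\Lambda_n$ is homogeneous of degree $n$. By orthogonality,
\[
\int_Sp^2=\sum_n\int_Sp_n^2\qquad\text{and}\qquad\int_Bp^2=\sum_n\frac1{2n+3}\int_Sp_n^2.
\]
For $p=\lambda^{-1}(|\xi+y|^{-1}-|\xi|^{-1})$ and $n\ge1$, the generating function of the Legendre polynomials $P_n$ gives
\[
p_n(y)=\lambda^{-1}|\xi|^{-n-1}P_n\big(-\bangle{\xi,y}/|\xi|\big)\qquad\text{and}\qquad\int_Sp_n^2=\frac{4\pi}{2n+1}\,\lambda^{-2}|\xi|^{-2n-2}.
\]

\end{document}
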